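\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A remark on the logarithmic phase for the critical nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We simplify the proof of sharp decay and modified scattering for small solutions of the one dimensional cubic Klein-Gordon equation. Along each ray, one explicit complex quantity rotates with a real angular velocity, up to an integrable error. This gives both the decay and the existence of a limit, and the virial identity evaluates the angle. The nonlinearity is never split into resonant and nonresonant parts, and no weighted norms are used.
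\end{abstract}

\section{Introduction}

This note concerns the large time behavior of small real solutions of
\begin{equation}\label{eq:kg}
\pa_t^2v-\pa_x^2v+v=-\beta v^3,\qquad \beta\in\mathbb R .
\end{equation}
Inside the light cone a free wave has size $\ro^{-1/2}$ and phase $\ro$, where $\ro=(t^2-x^2)^{1/2}$; see \cite[Section 7.2]{H}. The cubic term therefore acts as a potential of size $1/\ro$, which is not integrable. Delort \cite{D} proved, for a class of quasilinear equations containing \eqref{eq:kg}, that the free decay rate survives and the phase acquires a logarithmic correction. Lindblad and Soffer constructed solutions with prescribed asymptotics \cite{L-S1}, and for $\beta\ge0$ gave a short proof of completeness \cite{L-S2}: every small solution with compactly supported data has such asymptotics. Later papers use further tools to treat noncompact data \cite{H-N2,S} and variable coefficients \cite{L-S3,L-L-S}.

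The simplest earlier proof that we know is that of \cite{L-S2}, with the energy estimate in the form sketched in \cite[Section 1.1]{L-S3}. Our aim is a simpler proof of the same result, with the same error term. The sign of $\beta$ will not matter.

As in \cite{L-S2}, the data are
\begin{equation}\label{eq:data}
v(2,x)=\eps u_0(x),\qquad \pa_tv(2,x)=\eps u_1(x),
\end{equation}
with $u_0,u_1$ real and supported in $[-1,1]$. We take them smooth; Remark \ref{rem:reg} covers $H^4\times H^3$. Write
$$
t=\ro\cosh y,\qquad x=\ro\sinh y,\qquad v(t,x)=\ro^{-1/2}V(\ro,y).
$$

\begin{theorem}\label{thm}
There are $\eps_0,C>0$, depending only on $\beta,u_0,u_1$, such that for $0<\eps\le\eps_0$ the problem \eqref{eq:kg}, \eqref{eq:data} has a unique global smooth solution, and $|v|\le C\eps t^{-1/2}$ for $t\ge2$. There is a continuous function $a:\mathbb R\to\mathbb C$ such that, for $\ro\ge2$ and all $y$,
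\begin{gather}
|V_\ro|+|V|+|a(y)|\le C\eps e^{-|y|/2},\label{eq:decay}\\
\big|V_\ro+iV-a(y)e^{i\phi}\big|\le C\eps\ro^{-1+C\eps^2},
\qquad \phi=\ro+\tfrac38\beta|a(y)|^2\ln\ro .\label{eq:asym}
\end{gather}
In particular $v=\ro^{-1/2}\operatorname{Im}\big(a(y)e^{i\phi}\big)+O(\eps\ro^{-3/2+C\eps^2})$.
\end{theorem}

\begin{remark}
Our $a$, $\bar a$ and $|a|$ are the functions $a_+$, $a_-$ and $a$ of \cite[Section 4]{L-S2}. If the leading term is written $\ro^{-1/2}(Ae^{i\phi}+\bar Ae^{-i\phi})$, then $A=a/(2i)$ and the coefficient of $\ln\ro$ is $\frac32\beta|A|^2$.
\end{remark}

We first dispose of existence. We take for granted the standard local theory: a unique smooth solution exists, propagates with speed at most one, and continues as long as its Sobolev norms stay bounded. Let $N_k(t)^2=\|v(t)\|_{H^{k+1}}^2+\|v_t(t)\|_{H^k}^2$. The energy $N_0^2+\frac\beta2\int v^4dx$ is conserved and $\int v^4dx\le N_0^4$, so $N_0\le C\eps$ for small $\eps$ (by continuity in $t$ if $\beta<0$). For $k\ge1$ the space $H^k$ is an algebra, so the linear energy inequality gives
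$$
N_k(t)\le N_k(2)+C_k\Big|\int_2^tN_{k-1}^3\,ds\Big| .
$$
By induction each $N_k$ is $O(\eps)$ on bounded time intervals, and $v$ is global.

For $t\ge2$ the support of $v$ lies in $t-|x|\ge1$, and $t-|x|=\ro e^{-|y|}$. The part of this region where $\ro\le2$ lies in $t\le5/2$. There every derivative of $v$ is $O(\eps)$, by Sobolev's inequality and \eqref{eq:kg}. Hence
\begin{equation}\label{eq:init}
\|V(2,\cdot)\|_{H^4}+\|V_\ro(2,\cdot)\|_{H^3}\le C\eps,
\qquad V=V_\ro=0\quad\text{for } 2\le\ro\le e^{|y|}.
\end{equation}

Since $\pa_t^2-\pa_x^2=\pa_\ro^2+\ro^{-1}\pa_\ro-\ro^{-2}\pa_y^2$, equation \eqref{eq:kg} reads
\begin{equation}\label{eq:V}
V_{\ro\ro}+V+\frac\beta\ro V^3=F,\qquad F=\frac1{\ro^2}\Big(V_{yy}-\frac V4\Big).
\end{equation}
Following \cite{D,L-S2}, we regard this as an ODE in $\ro$ and control $F$ by a slowly growing energy; the use of hyperboloids and rays goes back to Klainerman \cite{K}. In \cite{L-S2} the ODE is analyzed twice. An ODE energy gives boundedness. Then $V^3$ is expanded into four harmonics, and the three nonresonant ones are removed by integration by parts. We replace this by the factorization
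\begin{equation}\label{eq:factor}
\Big(1+\frac{3\beta}{4\ro}V^2\Big)\Big(V+\frac\beta{4\ro}V^3\Big)
=V+\frac\beta\ro V^3+\frac{3\beta^2}{16\ro^2}V^5 ,
\end{equation}
in which the first factor is the $V$-derivative of the second. It puts the whole long range term, oscillations included, into a real frequency (Section 2). The constant $\frac38$ is then the $\frac34$ in that frequency times the $\frac12$ from equipartition of energy (Section 4).

The second factor in \eqref{eq:factor} is the cubic Taylor polynomial of $V(1+\beta V^2/(2\ro))^{1/2}$, the signed square root of twice the potential energy. That coordinate is classical for autonomous oscillators, as is the virial identity; we have not seen them used in this way for \eqref{eq:kg}. Removing a real, solution dependent frequency by an integrating factor is familiar from \cite{H-N1,L-S2}. Section 3 is standard and is included with its proofs. It uses the unweighted energy found, for example, in \cite{K-S,L-S3}, in place of the weighted one of \cite{L-S2}.

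\section{The ODE and the sharp decay estimate}

\begin{lemma}\label{lem:ode}
Let $g$ be a real solution of $\ddot g+g+\beta\ro^{-1}g^3=F$ on $[\ro_0,T]$, where $\ro_0\ge2$, and suppose that $|\beta|g^2\le1$. Set
$$
Z=\dot g+i\Big(g+\frac\beta{4\ro}g^3\Big),\qquad
\omega=1+\frac{3\beta}{4\ro}g^2,\qquad
\theta=\int_{\ro_0}^\ro\omega\,d\tau .
$$
Then
\begin{equation}\label{eq:rot}
\Big|\frac d{d\ro}\big(Ze^{-i\theta}\big)\Big|\le|F|+\frac{|g|}{\ro^2},
\end{equation}
and consequently
\begin{equation}\label{eq:odebound}
|\dot g(\ro)|+|g(\ro)|\le2\Big(|\dot g(\ro_0)|+|g(\ro_0)|
+\int_{\ro_0}^\ro\big(|F|+\tau^{-2}|g|\big)\,d\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
By the equation and by \eqref{eq:factor}, respectively,
\begin{align*}
\dot Z&=i\omega\dot g-g-\frac\beta\ro g^3+F-\frac{i\beta}{4\ro^2}g^3,\\
i\omega Z&=i\omega\dot g-g-\frac\beta\ro g^3-\frac{3\beta^2}{16\ro^2}g^5 .
\end{align*}
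Subtracting gives \eqref{eq:rot}, because $\theta$ is real and $|\beta|g^2\le1$. To get \eqref{eq:odebound}, integrate \eqref{eq:rot} and use $\frac78|\dot g+ig|\le|Z|\le\frac98|\dot g+ig|$.
\end{proof}

Suppose for the moment that the weak bounds
\begin{equation}\label{eq:weak}
|\beta|V^2\le1,\qquad |V|+|V_{yy}|\le C_1\eps\ro^{1/2}
\end{equation}
hold for $2\le\ro\le T$. Apply the lemma to $g=V(\cdot,y)$ with $\ro_0=\max(2,e^{|y|})$. By \eqref{eq:init} there is nothing to estimate before $\ro_0$, and the initial terms in \eqref{eq:odebound} are $O(\eps)$ and vanish unless $e^{|y|}<2$. The integral is at most $2C_1\eps\int_{\ro_0}^\infty\tau^{-3/2}d\tau\le4C_1\eps e^{-|y|/2}$. Thus \eqref{eq:weak} implies the sharp bound
\begin{equation}\label{eq:sharp}
|V_\ro|+|V|\le C_2\eps e^{-|y|/2},\qquad 2\le\ro\le T,
\end{equation}
with $C_2$ independent of $T$ and $\eps$.

\section{The energy and the weak decay estimate}

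For real functions of $y$ we use the $H^3$ norm $\|f\|^2=\int\big(f^2+(f''')^2\big)dy$, with inner product $\langle\cdot,\cdot\rangle$. The next lemma consists of special cases of the Sobolev and Gagliardo--Nirenberg--Moser inequalities.

\begin{lemma}\label{lem:calc}
For real $f\in C_0^\infty(\mathbb R)$,
$$
\|f\|_{L^\infty}+\|f''\|_{L^\infty}\le C\|f\|,\qquad
\|f^3\|\le83\,\|f\|_{L^\infty}^2\|f\| .
$$
\end{lemma}

\begin{proof}
The first bound follows from Fourier inversion and Cauchy--Schwarz, since $(1+\xi^2)^2/(1+\xi^6)$ is integrable. For the second, let $M=\|f\|_{L^\infty}$ and let $P,Q,D$ be the $L^2$ norms of $(f')^3$, $f'f''$, $f'''$. Integration by parts gives
$$
P^2=-5\int f(f')^4f''\,dy\le5MPQ,\qquad
Q^2=-\frac13\int(f')^3f'''\,dy\le\frac13PD .
$$
Hence $Q\le\frac53MD$ and $P\le\frac{25}3M^2D$. So $(f^3)'''=3f^2f'''+18ff'f''+6(f')^3$ has $L^2$ norm at most $83M^2D$. Finally $\|f^3\|_{L^2}\le M^2\|f\|_{L^2}$.
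\end{proof}

\begin{lemma}\label{lem:energy}
If $|V|\le\kappa$ for $2\le\ro\le T$, then in the same region
\begin{equation}\label{eq:growth}
|V|+|V_{yy}|\le C_1\eps\ro^{42|\beta|\kappa^2},
\end{equation}
with $C_1$ independent of $T$, $\kappa$ and $\eps$.
\end{lemma}

\begin{proof}
Let
$$
E(\ro)=\|V_\ro\|^2+\Big(1+\frac1{4\ro^2}\Big)\|V\|^2+\frac1{\ro^2}\|V_y\|^2 .
$$
The coefficients are nonincreasing in $\ro$, and $V$ has compact support in $y$. So \eqref{eq:V}, an integration by parts and Lemma \ref{lem:calc} give
$$
E'\le-\frac{2\beta}\ro\langle V^3,V_\ro\rangle
\le\frac{83|\beta|\kappa^2}\ro\,2\|V\|\,\|V_\ro\|
\le\frac{83|\beta|\kappa^2}\ro E .
$$
Since $E(2)\le C\eps^2$ by \eqref{eq:init}, we get $\|V\|^2\le E\le C\eps^2\ro^{83|\beta|\kappa^2}$. The first bound of Lemma \ref{lem:calc} now gives \eqref{eq:growth}.
\end{proof}

Fix $\kappa>0$ with $84|\beta|\kappa^2\le1$, and take $\eps$ so small that $C_2\eps<\kappa$ and $\sup_y|V(2,y)|<\kappa$. Suppose that the continuous function $\sup_y|V(\ro,y)|$ first reaches $\kappa$ at $\ro=T$. Lemma \ref{lem:energy} gives \eqref{eq:weak} on $[2,T]$, and then \eqref{eq:sharp} gives $\sup_y|V(T,y)|\le C_2\eps<\kappa$, a contradiction. Hence \eqref{eq:weak} and \eqref{eq:sharp} hold for all $\ro\ge2$.

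Since $\ro e^{|y|}=t+|x|$, this proves $|v|\le C\eps t^{-1/2}$ for $\ro\ge2$. The rest of the support lies in $t\le5/2$, where $v=O(\eps)$. Applying Lemma \ref{lem:energy} again, with $C_2\eps$ in place of $\kappa$, we also obtain
\begin{equation}\label{eq:F}
|F|+\ro^{-2}|V|\le C\eps\ro^{-2+\delta},\qquad
\delta=42|\beta|C_2^2\eps^2\le\tfrac12 .
\end{equation}

\section{The phase and the completeness}

Let $Z$ and $\theta$ be as in Lemma \ref{lem:ode}, with $g=V(\cdot,y)$ and $\ro_0=2$. All estimates below are uniform in $y$. By \eqref{eq:rot} and \eqref{eq:F}, $Ze^{-i\theta}$ converges at the rate $O(\eps\ro^{-1+\delta})$ to a continuous function $b(y)$. Since $Z=V_\ro+iV+O(\eps^3/\ro)$,
\begin{equation}\label{eq:limit}
V_\ro+iV=b(y)e^{i\theta}+O(\eps\ro^{-1+\delta}).
\end{equation}
With \eqref{eq:sharp} this gives $|b|\le C_2\eps e^{-|y|/2}$ and $V_\ro^2+V^2=|b|^2+O(\eps^2\ro^{-1+\delta})$.

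It remains to compare $\theta$ with $\phi=\ro+\frac38\beta|b|^2\ln\ro$. Multiplying \eqref{eq:V} by $V$ gives the virial identity
$$
\pa_\ro(VV_\ro)=V_\ro^2-V^2-\frac\beta\ro V^4+VF
=|b|^2-2V^2+O(\eps^2\ro^{-1+\delta}).
$$
Therefore
\begin{align*}
\pa_\ro\Big(\theta-\phi+\frac{3\beta}{8\ro}VV_\ro\Big)
&=\frac{3\beta}{8\ro}\Big(2V^2-|b|^2+\pa_\ro(VV_\ro)-\frac{VV_\ro}\ro\Big)\\
&=O(\eps^2\ro^{-2+\delta}).
\end{align*}
This is integrable and $VV_\ro/\ro=O(\eps^2/\ro)$, so there is a real continuous function $c$ with
$$
\theta=\phi+c(y)+O(\eps^2\ro^{-1+\delta}).
$$
Put $a=be^{ic}$. Then $|a|=|b|$, so \eqref{eq:decay} holds, and \eqref{eq:limit} becomes \eqref{eq:asym}. This proves Theorem \ref{thm}. \qed

\begin{remark}\label{rem:reg}
The estimates of the theorem also hold for $(u_0,u_1)\in H^4\times H^3$, the regularity used by the energies of \cite{L-S2}. To see this, we check that the constant in \eqref{eq:init} depends on the data only through that norm. For $2\le t\le5/2$, the bound on $N_3$ and \eqref{eq:kg} make all space-time derivatives of $v$ of order at most four $O(\eps)$ in $L^2_x$. For $w=\pa_{t,x}^\alpha v$ with $|\alpha|\le3$, the energy identity between $t=2$ and $\ro=2$ then gives
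$$
\int_{\ro=2}\Big(w_t^2+w_x^2+\frac{2x}tw_tw_x+w^2\Big)dx\le C\eps^2 .
$$
On the support of this integrand $|x|/t\le3/5$, so \eqref{eq:init} follows. Now approximate the data in $H^4\times H^3$ by smooth data supported in $[-1,1]$. By continuous dependence the solutions converge locally in $C^2$. Hence \eqref{eq:V}, \eqref{eq:weak}, \eqref{eq:sharp} and \eqref{eq:F} pass to the limit, and the argument of this section applies unchanged.
\end{remark}

\end{document}
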